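\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{sumprob}{Summability Problem}

\newcommand{\Ca}{\mathcal{C}}
\newcommand{\bk}{\mathcal{K}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zl}{\zeta_{\Lambda}}
\DeclareMathOperator{\ores}{Ores}
\DeclareMathOperator{\pano}{PanOres}
\DeclareMathOperator{\res}{res}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Elliptic summability by polynomial division}
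\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arreche and Babbitt proved that an elliptic function has the form $\tau(g)-g$, where $\tau$ is translation by a non-torsion point, exactly when its orbital residues and its two panorbital residues are zero. We give a short proof of their theorem. We record the poles along each orbit as Laurent polynomials in $T=\tau^{-1}$. The orbital residues are then values at $T=1$, the panorbital residue of order $1$ is a derivative at $T=1$, and the criterion comes from a single division by $T-1$. The argument covers complex tori, Tate curves, and algebraic elliptic curves in every characteristic at once, with the original definitions of all the residues. It also gives a formula for $g$, and decides whether any linear difference equation with constant coefficients and elliptic right-hand side has an elliptic solution.
\end{abstract}

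\end{frontmatter}

\tableofcontents

\section{Introduction}

Let $\bk$ be the function field of an elliptic curve $(\ec,o)$ over an algebraically closed field $\Ca$. Fix a point $s$ of infinite order for the group law $\oplus$, and let $\tau$ be the automorphism of $\bk$ given by $\tau(f)(\alpha)=f(\alpha\oplus s)$. This note concerns the following question.

\begin{sumprob}
Which elements of $\bk$ can be written as $\tau(g)-g$ with $g\in\bk$?
\end{sumprob}

\noindent Such elements are called \emph{summable}. The question arises when one asks whether the solutions of a difference equation over $\ec$ satisfy any differential equation, for instance for generating series of quarter-plane walks \cite{DHRS,HS} and for elliptic hypergeometric functions \cite{ADR}.

For rational functions and the shift $x\mapsto x+1$, the problem goes back to Abramov \cite{Abramov}. The obstructions in that case are the sums of the partial fraction coefficients along each orbit \cite{Matusevich}, which Chen and Singer call discrete residues \cite{CS}. Dreyfus, Hardouin, Roques, and Singer defined the elliptic counterparts of these sums, the \emph{orbital residues}. They showed in characteristic zero that these vanish exactly when $f$ is summable up to a function with at most simple poles at two consecutive points of an orbit \cite[Prop.~B.8]{DHRS}. The two missing obstructions are the \emph{panorbital residues} of orders $0$ and $1$. They first appeared in Babbitt's thesis \cite{Babbitt}, and were developed by Arreche and Babbitt \cite{AB} in three settings: complex tori, Tate curves, and algebraic elliptic curves, the last two in any characteristic. They depend on a set of choices called a $\tau$-pinning. We recall all the definitions below.

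\begin{theorem}[{\cite[Thms.~1.1, 2.6, 3.8, 4.22]{AB}}]\label{thm:main}
In each of the three settings, for every $\tau$-pinning and every $f\in\bk$, the following are equivalent.
\begin{enumerate}
\item $f$ is summable.
\item $\ores(f,\omega,k)=0$ for all orbits $\omega$ and all $k\geq1$, and \\ $\pano(f,0)=\pano(f,1)=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{AB} is carried out once for each setting. Necessity is checked separately for each kind of residue. Sufficiency is proved by a two-stage reduction, which moves the poles along their orbits by means of auxiliary functions and telescoping identities. The algebraic case also uses preliminary results on structural constants \cite[Lem.~4.12, Prop.~4.20]{AB}.

We replace these steps by one observation. Put $T=\tau^{-1}$ and $A=\Ca[T,T^{-1}]$. The principal parts on $\ec$ form a free $A$-module $\PP$, and those with total residue zero form a submodule $\PP_0$. The panorbital residue of order $0$ is the first coordinate in an isomorphism of $A$-modules
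\[
\bk\cong\Ca\oplus\PP_0 .
\]
So $f$ is summable exactly when this coordinate is zero and the principal part of $f$ is divisible by $T-1$ \emph{inside} $\PP_0$. The orbital residues are the remainders of the division, and the panorbital residue of order $1$ is the total residue of the quotient. Both implications are obtained together, and no reduction procedure is needed.

Several ingredients are not ours. The description of a function field by principal parts and residues is classical \cite[Ch.~II]{Serre}, and division by the difference operator along an orbit underlies the rational criteria cited above. The special functions and expansions in Sections~\ref{sec:analytic} and~\ref{sec:algebraic} come from \cite{AB}, where they define the panorbital residue of order $0$. In the Weierstrass setting the expansion is classical \cite[\S20.52]{WW}. The formula for $\pano(f,1)$ as a weighted sum of residues is also in \cite{AB}. Finally, the proof of \cite[Thm.~5.15]{AB} treats the multiplicative equation $\tau(r)/r=a/c$ by solving it first for divisors, which is close in spirit to our argument. Our contribution is to read the expansions as splittings of $A$-modules and to deduce the theorem from this alone. No result of \cite{AB,Babbitt,DHRS} is used in the proof.

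In Section~\ref{sec:common} we prove the criterion, given a splitting. In Sections~\ref{sec:analytic} and~\ref{sec:algebraic} we write down a splitting in each setting and check that it gives exactly the residues of \cite{AB}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains an example and two by-products.

\section{Common setting}\label{sec:common}

\subsection{Reminders and notation}

Each setting comes with local uniformizers $u_\alpha$ and a translation-invariant differential $\varpi$ that has no zeros or poles.
\begin{itemize}
\item \emph{Weierstrass setting.} Here $\Ca=\C$ and $\ec=\C/\Lambda$ for a lattice $\Lambda$. The field $\bk$ consists of the $\Lambda$-periodic meromorphic functions, and $\tau(f)(z)=f(z+s)$. We take $u_\alpha=z-\alpha$ and $\varpi=dz$.
\item \emph{Tate setting.} Here $\Ca$ is $\C$ or a complete algebraically closed non-Archimedean field, and $\ec=\Ca^\times/q^\Z$ with $0<|q|<1$. The field $\bk$ consists of the meromorphic functions on $\Ca^\times$ with $f(qz)=f(z)$, and $\tau(f)(z)=f(sz)$. We take $u_\alpha=1-z/\alpha$ and $\varpi=-dz/z$.
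\item \emph{Algebraic setting.} Here $\Ca$ is any algebraically closed field. We choose uniformizers $u_\alpha\in\bk$, one at each point $\alpha$, with $\tau(u_{\alpha\oplus s})=u_\alpha$. We scale $\varpi$ so that $\res(u_o^{-1}\varpi,o)=1$.
\end{itemize}
In the first two settings $\alpha$ and $s$ are points of the cover $\C$ or $\Ca^\times$, and $\alpha\oplus ns$ means $\alpha+ns$ or $s^n\alpha$. In every setting, the image of $s$ in $\ec$ has infinite order.

We use two classical facts about $f\in\bk$:
\begin{itemize}
\item if $f$ has no poles, then $f$ is constant;
\item the residues of $f\varpi$ on $\ec$ add up to zero (the Residue Theorem).
\end{itemize}
See \cite[\S20.12]{WW} for complex tori, \cite[Thm.~2.3.3, \S5.1]{FvdP} for Tate curves, and \cite[Ch.~II]{Serre} for algebraic curves.

Let $c_k(f,\alpha)$ be the coefficient of $u_\alpha^{-k}$ in the Laurent expansion of $f$ at $\alpha$. For $f\in\bk$ it depends only on the image of $\alpha$ in $\ec$. Put
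\[
T:=\tau^{-1}\qquad\text{and}\qquad A:=\Ca[T,T^{-1}],
\]
so that $\bk$ is an $A$-module. In all three settings $Tu_\alpha=u_{\alpha\oplus s}$, and hence
\begin{equation}\label{eq:shift}
c_k(Tf,\alpha\oplus s)=c_k(f,\alpha).
\end{equation}
Since $\tau-1=-\tau\,(T-1)$ and $-\tau$ is a unit of $A$, the set of summable functions is $(T-1)\bk$.

\subsection{Pinnings and their resulting Laurent polynomials}

An \emph{orbit} is a coset in $\ec$ of the subgroup generated by $s$. A \emph{$\tau$-pinning} is a choice of representative $\alpha_\omega$ for each orbit $\omega$. In the analytic settings $\alpha_\omega$ is taken on the cover, and in the algebraic setting the pinning also includes the choice of the $u_\alpha$. We fix a pinning from now on. Because $s$ has infinite order, the points $\alpha_\omega\oplus ns$ represent each point of $\ec$ exactly once.

Unless stated otherwise, sums run over all orbits $\omega$, all $n\in\Z$, and all $k\geq1$, and have finitely many non-zero terms.

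Let $\PP$ be the free $A$-module of families $F=(F_{\omega,k})$ of Laurent polynomials, all but finitely many of them zero. We regard $F$ as a principal part on $\ec$, in which the term $T^n$ of $F_{\omega,k}$ stands for $u_\alpha^{-k}$ at $\alpha=\alpha_\omega\oplus ns$. Thus the principal part of a function is given by the map
\[
\pi:\bk\to\PP,\qquad \pi(f)_{\omega,k}:=\sum_{n}c_k(f,\alpha_\omega\oplus ns)\,T^n .
\]
This map is $A$-linear by \eqref{eq:shift}, and its kernel is $\Ca$.

Since $\varpi$ is invariant, the constant
\[
d_{\omega,k}:=\res(u_\alpha^{-k}\varpi,\alpha),\qquad \alpha=\alpha_\omega\oplus ns,
\]
does not depend on $n$. Define an $A$-linear map $\rho:\PP\to A$ and a submodule $\PP_0\subset\PP$ by
\[
\rho(F):=\sum_{\omega,k}d_{\omega,k}F_{\omega,k}\qquad\text{and}\qquad \PP_0:=\{F\in\PP \mid \rho(F)(1)=0\}.
\]
Then $\rho(\pi f)=\sum_{\omega,n}\res(f\varpi,\alpha_\omega\oplus ns)\,T^n$, so the Residue Theorem says that $\pi(\bk)\subseteq\PP_0$.

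\begin{definition}\label{def:lifting}
A \emph{lifting} is an $A$-linear map $\sigma:\PP_0\to\bk$ such that $\pi(\sigma F)=F$ for all $F\in\PP_0$.
\end{definition}

\subsection{Panorbital residues and summability}

\begin{definition}[Orbital and panorbital residues]\label{def:residues}
Given a lifting $\sigma$, for $f\in\bk$ we set
\begin{align*}
\ores(f,\omega,k)&:=\sum_{n}c_k(f,\alpha_\omega\oplus ns)=\pi(f)_{\omega,k}(1);\\
\pano(f,1)&:=\sum_{\omega,n,k}n\,d_{\omega,k}\,c_k(f,\alpha_\omega\oplus ns)=\rho(\pi f)'(1);\\
\pano(f,0)&:=f-\sigma(\pi f).
\end{align*}
The prime denotes $d/dT$. The last expression has no poles, so it lies in $\Ca$.
\end{definition}

The first line is the usual definition of the orbital residues. The other two are matched with the definitions of \cite{AB} in Remarks~\ref{rem:analytic} and~\ref{rem:algebraic}.

\begin{theorem}\label{thm:criterion}
For any lifting $\sigma$, a function $f\in\bk$ is summable if and only if all the residues of Definition~\ref{def:residues} are zero.
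\end{theorem}

\begin{proof}
Since $\sigma$ is an $A$-linear section of $\pi:\bk\to\PP_0$, the map
\begin{equation}\label{eq:splitting}
\bk\longrightarrow\Ca\oplus\PP_0,\qquad f\longmapsto\bigl(\pano(f,0),\,\pi f\bigr),
\end{equation}
is an isomorphism of $A$-modules. As $T-1$ kills $\Ca$, the function $f$ lies in $(T-1)\bk$ if and only if $\pano(f,0)=0$ and $\pi f\in(T-1)\PP_0$.

We can write $\pi f=(T-1)G$ with $G\in\PP$ if and only if every $\pi(f)_{\omega,k}$ vanishes at $1$, that is, every orbital residue is zero. In that case $G$ is unique. Differentiating $\rho(\pi f)=(T-1)\rho(G)$ at $T=1$ gives
\[
\pano(f,1)=\rho(G)(1).
\]
Hence $G\in\PP_0$ if and only if $\pano(f,1)=0$.
\end{proof}

\section{Weierstrass and Tate settings}\label{sec:analytic}

\subsection{Reminders and notation}

In the Weierstrass setting, $d_{\omega,1}=1$ and $d_{\omega,k}=0$ for $k\geq2$. The Weierstrass zeta function $\zl$ has poles only in $\Lambda$ and has principal part $1/z$ at $0$. It satisfies $\zl(z+\lambda)=\zl(z)+\eta(\lambda)$ for $\lambda\in\Lambda$, where $\eta(\lambda)$ is constant \cite[\S\S20.4--20.41]{WW}. We put
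\[
Z_{\omega,k}(z):=\frac{(-1)^{k-1}}{(k-1)!}\,\zl^{(k-1)}(z-\alpha_\omega).
\]

In the Tate setting, $\varpi=du_\alpha/(1-u_\alpha)$, so every $d_{\omega,k}=1$. Following \cite[\S3]{AB}, we put
\begin{gather*}
\zeta_q^{(0)}(z):=\frac1{1-z}+\sum_{m\geq1}\left(\frac{q^mz}{1-q^mz}-\frac{q^mz^{-1}}{1-q^mz^{-1}}\right),\\
\zeta_q^{(j)}(z):=\sum_{m\in\Z}\frac{(q^mz)^j}{(1-q^mz)^{j+1}}\qquad(j\geq1),\\
Z_{\omega,k}(z):=\sum_{j=0}^{k-1}\binom{k-1}{j}\zeta_q^{(j)}(z/\alpha_\omega).
\end{gather*}
The $\zeta_q^{(j)}$ are meromorphic on $\Ca^\times$, with poles only in $q^\Z$. Reindexing the series shows that $\zeta_q^{(0)}(qz)=\zeta_q^{(0)}(z)+1$ and that $\zeta_q^{(j)}$ is $q$-periodic for $j\geq1$. The only term of $\zeta_q^{(j)}$ with a pole at $1$ is $z^j/(1-z)^{j+1}$, and the binomial theorem gives
\[
\sum_{j=0}^{k-1}\binom{k-1}{j}\frac{z^j}{(1-z)^{j+1}}=\frac1{(1-z)^k}.
\]

In both settings, therefore, $Z_{\omega,k}$ has the following two properties.
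\begin{enumerate}
\item[(a)] All its poles have the same image in $\ec$ as $\alpha_\omega$, and its principal part at $\alpha_\omega$ is $u_{\alpha_\omega}^{-k}$.
\item[(b)] Under a period it increases by $d_{\omega,k}\,\eta$, where $\eta=\eta(\lambda)$ for $z\mapsto z+\lambda$ and $\eta=1$ for $z\mapsto qz$.
\end{enumerate}

\subsection{Pinnings and their resulting liftings}

Let $T$ act on all meromorphic functions on the cover, by $z\mapsto z-s$ or by $z\mapsto z/s$.

\begin{proposition}\label{prop:analytic}
The formula $\sigma(F):=\sum_{\omega,k}F_{\omega,k}\cdot Z_{\omega,k}$ defines a lifting.
\end{proposition}

\begin{proof}
The formula is $A$-linear in $F$. By (b), under a period $\sigma(F)$ increases by $\rho(F)(1)\,\eta$. This is zero for $F\in\PP_0$, so $\sigma(F)\in\bk$. By (a), $T^nZ_{\omega,k}$ has principal part $u_\alpha^{-k}$ at $\alpha=\alpha_\omega\oplus ns$ and is regular at every other point $\alpha_{\omega'}\oplus n's$. Hence $\pi(\sigma F)=F$.
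\end{proof}

\begin{remark}[Agreement with the original definitions]\label{rem:analytic}
For this lifting, Definition~\ref{def:residues} reads
\[
f=\pano(f,0)+\sum_{\omega,n,k}c_k(f,\alpha_\omega\oplus ns)\,T^nZ_{\omega,k}.
\]
In \cite[Defs.~2.5, 3.6]{AB}, the panorbital residue of order $0$ is defined as the constant in this very expansion. The one of order $1$ is defined there as $\sum_{\omega,n}n\,c_1(f,\alpha_\omega+ns)$ in the Weierstrass setting and as $\sum_{\omega,n,k}n\,c_k(f,s^n\alpha_\omega)$ in the Tate setting. These are our formulas, by the values of $d_{\omega,k}$ found above. So Theorem~\ref{thm:criterion} gives Theorem~\ref{thm:main} in both settings.
\end{remark}

\section{Algebraic setting}\label{sec:algebraic}

\subsection{Reminders and notation}

For an effective divisor $D\neq0$, let $\mathcal{L}(D)$ be the space of functions whose poles are bounded by $D$. The Riemann--Roch Theorem gives $\dim\mathcal{L}(D)=\deg D$ \cite[Cor.~II.5.5(c)]{Silverman}. We recall a standard consequence.

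\begin{lemma}\label{lem:ml}
Each $F\in\PP_0$ equals $\pi(f)$ for exactly one $f\in\bk$ such that $c_0(f,o)=0$.
\end{lemma}

\begin{proof}
Choose an effective $D\neq0$ that bounds $F$. The principal parts bounded by $D$ form a space of dimension $\deg D$. Those in $\PP_0$ form a hyperplane in it, because $\varpi$ has no zeros and so every $d_{\omega,1}\neq0$. This hyperplane contains $\pi(\mathcal{L}(D))\cong\mathcal{L}(D)/\Ca$, which has dimension $\deg D-1$. Hence the two are equal. The condition $c_0(f,o)=0$ fixes the additive constant.
\end{proof}

\subsection{Pinnings and their resulting liftings}

Let $(b_{\omega,k})$ be the standard basis of $\PP$, and let $b\in\PP$ be the principal part $u_o^{-1}$ at $o$. Our scaling of $\varpi$ gives $\rho(b)(1)=1$. So by Lemma~\ref{lem:ml} there are unique functions $\zeta,\varphi_{\omega,k}\in\bk$, each with constant term $c_0(\,\cdot\,,o)=0$, such that
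\begin{equation}\label{eq:ancillary}
\pi(\zeta)=(T-1)\,b\qquad\text{and}\qquad \pi(\varphi_{\omega,k})=b_{\omega,k}-d_{\omega,k}\,b .
\end{equation}

\begin{proposition}\label{prop:algebraic}
The following formula defines a lifting:
\[
\sigma(F):=\sum_{\omega,k}F_{\omega,k}\cdot\varphi_{\omega,k}+\frac{\rho(F)}{T-1}\cdot\zeta .
\]
\end{proposition}

\begin{proof}
For $F\in\PP_0$ the quotient $\rho(F)/(T-1)$ lies in $A$, and the formula is $A$-linear in $F$. By \eqref{eq:ancillary}, $\pi(\sigma F)=\bigl(F-\rho(F)\,b\bigr)+\rho(F)\,b=F$.
\end{proof}

\begin{remark}[Agreement with the original definitions]\label{rem:algebraic}
The panorbital residues of \cite[Def.~4.16]{AB} are built from the following data.
\begin{itemize}
\item Functions $\zeta^{\mathcal U}_{(n,0)}$ \cite[Defs.~4.6, 4.7]{AB}. The conditions that define $\zeta^{\mathcal U}_{(1,0)}$ are those that define our $\zeta$, and by definition $\zeta^{\mathcal U}_{(n,0)}=\frac{T^n-1}{T-1}\,\zeta$.
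\item Functions $\varphi^{\mathbf P}_{\omega,n,k}$ and constants $d^{\mathcal U}_{\omega,k}$ \cite[Defs.~4.10, 4.15]{AB}. The function $\varphi^{\mathbf P}_{\omega,n,k}$ has constant term zero at $ns$, and has principal part $T^n(b_{\omega,k}-d\,b)$ for some scalar $d$, which is then named $d^{\mathcal U}_{\omega,k}$. When $\alpha_\omega=o$ and $k=1$, the convention is $\varphi^{\mathbf P}_{\omega,n,k}=0$ and $d^{\mathcal U}_{\omega,k}=1$, which fits the same description. The Residue Theorem forces $d^{\mathcal U}_{\omega,k}=d_{\omega,k}$, and so $\varphi^{\mathbf P}_{\omega,n,k}=T^n\varphi_{\omega,k}$.
\end{itemize}
Their residue of order $1$ is $\sum_{\omega,n,k} n\,d^{\mathcal U}_{\omega,k}\,c_k(f,\alpha_\omega\oplus ns)$, which is ours. Their residue of order $0$ is the constant term $c_0(\,\cdot\,,o)$ of
\[
f-\sum_{\omega,n,k}c_k(f,\alpha_\omega\oplus ns)\left(T^n\varphi_{\omega,k}+d_{\omega,k}\,\frac{T^n-1}{T-1}\,\zeta\right).
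\]
In this sum the operator applied to $\zeta$ is $\bigl(\rho(\pi f)-\rho(\pi f)(1)\bigr)/(T-1)$, and $\rho(\pi f)(1)=0$. So the displayed function is $f-\sigma(\pi f)$, which is our constant $\pano(f,0)$.
\end{remark}

Thus Theorem~\ref{thm:criterion} gives Theorem~\ref{thm:main} in the algebraic setting too, and the proof is complete.

\section{Applications}\label{sec:applications}

\subsection{Certificates and a basic example}

When $f$ is summable, the proof of Theorem~\ref{thm:criterion} gives a solution of $\tau(g)-g=f$ in closed form. Since $\tau-1=(1-T)/T$, we may take
\[
g=\sigma\!\left(\frac{T\,\pi(f)}{1-T}\right).
\]

\begin{example}
In the Weierstrass setting, choose $0$ as the representative of its orbit, and let $f=L\cdot\zl$ for some $L\in A$ with $L(1)=0$. All the orbital residues of $f$ are zero, $\pano(f,0)=0$, and $\pano(f,1)=L'(1)$. So $f$ is summable exactly when $(T-1)^2$ divides $L$. Taking $L=T-1$ shows that $\zl(z-s)-\zl(z)$ is not summable. Taking $L=-T^n+nT-(n-1)$ shows that
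\[
-\zl(z-ns)+n\,\zl(z-s)-(n-1)\,\zl(z)
\]
is summable, as in \cite[Ex.~2.11]{AB}.
\end{example}

\subsection{Equations with constant coefficients}

The same argument applies when $T-1$ is replaced by any other operator with constant coefficients.

\begin{theorem}
Let $0\neq L\in A$ vanish to order $m\geq0$ at $T=1$, and let $f\in\bk$. In each of the three settings, the equation $L\cdot g=f$ has a solution $g\in\bk$ if and only if the following conditions hold.
\begin{enumerate}
\item $L$ divides every $\pi(f)_{\omega,k}$;
\item $(T-1)^{m+1}$ divides $\rho(\pi f)$; and
\item $m=0$ or $\pano(f,0)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphism \eqref{eq:splitting} carries $L\bk$ onto $L(1)\,\Ca\oplus L\PP_0$. Condition~(3) says that $\pano(f,0)\in L(1)\,\Ca$. Condition~(1) says that $\pi f=LG$ for some $G\in\PP$, which is then unique. In that case $\rho(\pi f)=L\,\rho(G)$, so condition~(2) says that $\rho(G)(1)=0$, that is, $G\in\PP_0$.
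\end{proof}

\end{document}
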